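\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\tri}{\triangleright}
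\newcommand{\init}{\mathrm{init}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title{Trace identities of vector fields are finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider polynomial vector fields on affine $n$-space, in characteristic zero, with the left-symmetric product and with multiplication by traces of products of Jacobian matrices. These operations generate all affine equivariant polydifferential operators. We prove for every $n$ that this algebra has a finite basis of identities, and that so does every algebra in the variety it generates. The main step is to filter the operators by the depths of vertices in their graphs. The initial terms of an ideal of identities then form a module of invariants of a product of general linear groups, which is controlled by Higman's lemma. The same argument solves the Specht problem for multi-Novikov algebras.
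\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic $0$ and let $L_n$ be the space of polynomial vector fields on $V=\bk^n$, that is, of polynomial maps $V\to V$. Write $v'$ for the Jacobian matrix of $v\in L_n$. We equip $L_n$ with the multilinear operations
\begin{equation}\label{eqn:ops}
u\tri v=v'u,\qquad t_p(u_1,\dots,u_p;v)=\tr(u_1'\cdots u_p')\,v\quad(1\le p\le n^2).
\end{equation}
The first makes $L_n$ a left-symmetric (or pre-Lie) algebra, whose commutator algebra is the Lie algebra $W_n$. Together they generate every multilinear polydifferential operator on vector fields that commutes with affine changes of coordinates (Corollary~\ref{cor:terms}). A {\bf trace identity} of $L_n$ is a polynomial identity in the operations \eqref{eqn:ops}.

The finite basis problem, or Specht problem, asks whether the identities of an algebra follow from finitely many of them. For associative algebras in characteristic $0$ the answer is positive by a theorem of Kemer \cite{kemer}; see \cite{drensky} for a survey of other classes. Algebras of vector fields are harder to approach, since their identities involve derivatives of unbounded order. On the line the problem has been settled both for the product $\tri$ \cite{DIU} and for the bracket \cite{DPWZ}. We settle it for trace identities in every dimension.

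\begin{theorem}\label{thm:basis}
For each $n$ there is a constant $C(n)$ such that every trace identity of $L_n$ follows from the multilinear trace identities of degree $\le C(n)$. In particular, the trace identities of $L_n$ have a finite basis.
\end{theorem}

Finiteness persists when arbitrary further identities are imposed:

\begin{theorem}\label{thm:specht}
Let $A$ be any algebra with operations $\tri,t_1,\dots,t_{n^2}$ that satisfies the trace identities of $L_n$. Then the identities of $A$ have a finite basis. In other words, the variety generated by $L_n$ has the Specht property.
\end{theorem}

When $n=1$ we have $t_1(u;v)=v\tri u$, the variety is that of Novikov algebras \cite{DL}, and Theorem~\ref{thm:specht} is due to Dotsenko, Ismailov and Umirbaev \cite{DIU}. To our knowledge, neither theorem was known for any $n\ge2$.

The operators in question are familiar in numerical analysis as the elementary differentials of aromatic Butcher series \cite{MKV}. They are indexed by directed graphs, and are linearly independent when $n$ is large compared with the number of vertices. Theorem~\ref{thm:basis} says that the dependencies which appear in a fixed dimension come from finitely many, and Theorem~\ref{thm:specht} says the same for any class of vector fields closed under \eqref{eqn:ops}.

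The difficulty in Theorem~\ref{thm:specht} is the Leibniz rule. Substituting $w\tri x$ for a variable $x$ attaches $w$ to the vertex $x$ of a graph, but it also distributes the derivatives that were applied to $x$ over the vertices of $w$. We order graphs by the distances of their vertices from the cycles and the root, so that all of these extra terms become smaller. In dimension $n$ only $n^2+1$ distances are needed, and we give the edges at each distance their own copy of $V$. Attaching a tree then becomes multiplication by an invariant in a tensor product of polynomial rings, where Gr\"obner methods and averaging both apply.

\subsection{Complements}

The proof of Theorem~\ref{thm:specht} also gives results about ordinary identities. A commutative algebra with commuting derivations $\partial_1,\dots,\partial_q$ has the products $x\tri_a y=x\,\partial_a y$. Bruned and Dotsenko \cite{BD} introduced {\bf multi-Novikov algebras} to axiomatize these products, in connection with regularity structures. They are defined by finitely many identities of degree $3$.

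\begin{theorem}\label{thm:novikov}
For each $q\ge1$, every variety of multi-Novikov algebras with $q$ products has a finite basis of identities.
\end{theorem}

\begin{corollary}\label{cor:triangular}
Let $A$ be a subalgebra of $(L_n,\tri)$ on which all $t_p$ vanish, for example the algebra of triangular vector fields $\sum_i f_i(z_1,\dots,z_{i-1})\,\partial/\partial z_i$. Then every left-symmetric algebra in the variety generated by $A$ has a finite basis of identities.
\end{corollary}

\begin{remark}
Every Lie identity of $W_n$ is a trace identity of $L_n$, so by Theorem~\ref{thm:basis} all of them can be derived from one finite list. The derivations use the operations \eqref{eqn:ops}, however. We do not prove that $W_n$ is finitely based as a Lie algebra, and we make no claim about $(L_n,\tri)$ without the traces when $n\ge2$.
\end{remark}

\subsection{Outline of argument}

We prove separately that the subvarieties satisfy the descending chain condition and that the variety itself is finitely based.

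\begin{enumerate}[\rm 1.]
\item Let $E$ be a finitely generated module over a polynomial ring. Subspaces of $\bigoplus_m E^{\otimes m}$ that are closed under multiplying factors by polynomials and under inserting new factors satisfy the ascending chain condition. This survives taking invariants of a reductive group. See \S\ref{sec:shuffle}.

\item In \S\ref{sec:trees} we describe operators by graphs. In \S\ref{sec:depth} we introduce the depth filtration and show that the initial terms of an ideal of identities form a subspace as in step 1. This gives the chain condition.

\item In \S\ref{sec:relations} we show that every linear relation among graphs in dimension $n$ is obtained by substitution from relations of differential order $\le n+2$. These are relations among covariants of a fixed finite-dimensional representation, and they are generated in bounded degree. We deduce Theorems~\ref{thm:basis} and~\ref{thm:specht} in \S\ref{sec:proof}.
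\end{enumerate}

Theorem~\ref{thm:novikov} needs only steps 1 and 2, and is proved in \S\ref{sec:colors}.

\subsection{Relation to previous work}

\begin{itemize}
\item The closest result is the Specht property for Novikov algebras \cite{DIU}, which is the case $n=1$ of Theorem~\ref{thm:specht} and the case $q=1$ of Theorem~\ref{thm:novikov}. Its proof also uses differential polynomials and Higman's lemma. Identities of $(L_n,\tri)$ for general $n$ are studied in \cite{dzh,KU}.

\item Linear vector fields form a copy of the matrix algebra, whose trace identities were determined by Razmyslov \cite{razmyslov} and Procesi \cite{procesi}. We use their work through Theorem~\ref{thm:RP}.

\item The description of equivariant operators by graphs is standard; see \cite{markl,MKV}, and \cite{CL,FMM} for its algebraic structure. We claim no novelty for \S\ref{sec:trees}.

\item The use of Higman's lemma \cite{higman} in finite basis problems goes back to Cohen \cite{cohen}. The results of \S\ref{sec:shuffle} are module versions of Sam's noetherianity theorem for shuffle algebras and of his passage to invariants by averaging \cite[\S\S2--3]{sam}. Lemma~\ref{lem:weyl} is an instance of Snowden's argument for bounded twisted commutative algebras \cite{snowden}, which rests on Weyl's polarization theorem.
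\end{itemize}

\subsection{Conventions}

Throughout, $\bk$ has characteristic $0$, so every identity is equivalent to a set of multilinear ones. We put $G=\GL(V)$, $[m]=\{1,\dots,m\}$ and $\bN=\{0,1,\dots\}$. The standard basis of $V$ is $e_1,\dots,e_n$, with dual basis $\varepsilon^1,\dots,\varepsilon^n$. The symmetric group of a set $Z$ is $\Sigma_Z$. For a finite set $S$, notation such as $\cN[S]$ refers to expressions that are multilinear in variables $x_s$, $s\in S$. Whenever we multiply or substitute such expressions, their sets of variables are understood to be disjoint.

\section{Shuffle modules}\label{sec:shuffle}

\subsection{Words}
Let $B=\bk[\xi_1,\dots,\xi_r]$, let $E$ be a finitely generated $B$-module, and let $U$ be a finite-dimensional vector space. For a totally ordered finite set $S$, put
\[
\cE[S]=E^{\otimes S}\otimes U.
\]
We identify $\cE[S]$ with $\cE[S']$ along the increasing bijection when $|S|=|S'|$. If $S\subseteq T$ and $Y=T\setminus S$, there is a bilinear map
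\[
\diamond\colon \cE[S]\times(B^{\otimes S}\otimes E^{\otimes Y})\to\cE[T],
\]
which multiplies the factors indexed by $S$ by the given elements of $B$ and places the given elements of $E$ in the positions $Y$. A {\bf submodule} of $\cE$ is a collection of subspaces $M[S]\subseteq\cE[S]$, one for each cardinality, with $M[S]\diamond(B^{\otimes S}\otimes E^{\otimes Y})\subseteq M[T]$ for all $S\subseteq T$.

\begin{proposition}\label{prop:higman}
The submodules of $\cE$ satisfy the ascending chain condition.
\end{proposition}

\begin{proof}
The chain condition passes to finite direct sums and to quotients. So we may assume that $U=\bk$ and that $E$ is free with basis $b_1,\dots,b_p$. Then $\cE[S]$ has a basis of words of length $|S|$ in the letters $\xi^\alpha b_i$. Order the letters lexicographically by $(\alpha,i)$, and order words of equal length lexicographically. This is a well-order. It is preserved by multiplying a given position by a monomial, and by inserting a given letter in a given position.

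Say that $\xi^\alpha b_i$ divides $\xi^\beta b_j$ if $i=j$ and $\alpha\le\beta$ in each coordinate. Say that a word $w$ divides $w'$ if it divides some subsequence of $w'$ letter by letter. By the previous paragraph, the set of leading words of the nonzero elements of a submodule is closed upwards under divisibility. By the lemmas of Dickson and Higman \cite{higman}, divisibility of words is a well-quasi-order, so an ascending chain of upward closed sets stabilizes.

Finally, suppose that $M\subseteq M'$ have the same leading words. An element of $M'[S]\setminus M[S]$ with least leading word could be made smaller by subtracting an element of $M[S]$. So $M=M'$.
\end{proof}

\subsection{Invariants}
Now let a reductive group $H$ act rationally on $B$, $E$ and $U$, compatibly with the ring and module structures. An {\bf invariant submodule} is a collection of subspaces $K[S]\subseteq\cE[S]^H$ such that
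\[
K[S]\diamond(B^{\otimes S}\otimes E^{\otimes Y})^H\subseteq K[T]\qquad\text{for all }S\subseteq T.
\]

\begin{proposition}\label{prop:invariant}
Invariant submodules satisfy the ascending chain condition.
\end{proposition}

\begin{proof}
Given an invariant submodule $K$, put $\widetilde K[T]=\sum_{S\subseteq T}K[S]\diamond(B^{\otimes S}\otimes E^{\otimes (T\setminus S)})$. This is a submodule of $\cE$ containing $K$. Let $\rho$ be the projection onto $H$-invariants. Since $\diamond$ is equivariant, $\rho(u\diamond c)=u\diamond\rho(c)$ whenever $u$ is invariant. Hence $\widetilde K[T]^H=K[T]$. So $\widetilde K$ determines $K$, and Proposition~\ref{prop:higman} applies.
\end{proof}

\section{Aromatic trees}\label{sec:trees}

\subsection{Elementary differentials}
Let $\cD[S]$ be the span of the products $\prod_{s\in S}\partial^{\alpha_s}x_s^{i_s}$, where $x_s^1,\dots,x_s^n$ are the components of the vector field $x_s$. Matching $\partial^\alpha x^i$ with $\varepsilon^i\otimes e^\alpha$ identifies $\cD[S]$ with $(V^*\otimes\Sym V)^{\otimes S}$. The affine equivariant multilinear polydifferential operators $L_n^S\to L_n$ form the space
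\[
\cN[S]=(\cD[S]\otimes V)^G.
\]
Distinct elements give distinct operators, since a polynomial vector field can have any prescribed finite jet at the origin.

\begin{definition}
A {\bf scalar graph} on $S$ is a map $g\colon S\to S$. An {\bf aromatic tree} on $S$ is a map $g\colon S\to S\sqcup\{*\}$ that sends exactly one element, the {\bf root}, to $*$. In both cases we draw an edge $s\to g(s)$ whenever $g(s)\in S$. The {\bf in-degree} of $s$ is $|g^{-1}(s)|$, and $s$ is {\bf cyclic} if $g^j(s)=s$ for some $j\ge1$. An aromatic tree with no cyclic vertices is a {\bf rooted tree}.
\end{definition}

One connected component of an aromatic tree is a rooted tree, and each of the others contains exactly one cycle. Let $\cA[S]$ be the vector space with the aromatic trees on $S$ as a basis. The {\bf elementary differential} of an aromatic tree $g$ with root $s_0$ is
\[
[g]=\sum_{i\colon S\to[n]}\ \prod_{s\in S}\Big(\Big(\prod_{t\in g^{-1}(s)}\partial_{i(t)}\Big)x_s^{i(s)}\Big)\otimes e_{i(s_0)}\ \in\ \cN[S].
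\]
For a scalar graph we omit the last factor and get an element of $\cD[S]^G$.

We will use the two fundamental theorems of invariant theory for $G$, in the following form (see \cite{procesi}). For finite sets $S$ and $S'$, the space $((V^*)^{\otimes S}\otimes V^{\otimes S'})^G$ is spanned by the complete contractions, which are indexed by the bijections $\beta\colon S\to S'$. The linear relations among them are spanned by the sums $\sum_{\sigma\in\Sigma_Z}\sgn(\sigma)\,\beta\circ\sigma$, where $Z\subseteq S$ and $|Z|=n+1$.

\begin{proposition}\label{prop:fundamental}
The elementary differentials span $\cN[S]$, and those of scalar graphs span $\cD[S]^G$. The kernel $\cR[S]$ of $\cA[S]\to\cN[S]$ is spanned by the elements
\[
\Alt_Z(g)=\sum_{\sigma\in\Sigma_Z}\sgn(\sigma)\,g\circ\sigma,\qquad Z\subseteq S,\quad|Z|=n+1.
\]
\end{proposition}

\begin{proof}
The element $[g]$ is homogeneous of order $|g^{-1}(s)|$ in $x_s$, so we may fix the in-degrees $k_s$. Let $S'$ consist of $k_s$ slots for each $s\in S$, and one slot for $*$ in the case of aromatic trees. Apply the two fundamental theorems, and take coinvariants for the permutations of the slots at each vertex. This is an exact operation, and it turns bijections $S\to S'$ into graphs with in-degrees $k_s$.
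\end{proof}

The disjoint union of a scalar graph and an aromatic tree is written as a product; it corresponds to the product of elementary differentials. We can also {\bf substitute} rooted trees $w_s$ for the vertices $s$ of a graph $g$. The result is the sum of all graphs built as follows: keep the edges of every $w_s$, and for each edge $s\to t$ of $g$, add an edge from the root of $w_s$ to some vertex of $w_t$. By the Leibniz rule, this corresponds to the substitution $x_s\mapsto[w_s]$ in $[g]$. These constructions do not depend on $n$, and $\cR[S]=0$ for $n\ge|S|$. So formal rules such as the associativity of substitution hold in $\cA$ because they hold for operators.

\begin{definition}
A collection of subspaces of the $\cA[S]$, or of the $\cN[S]$, is {\bf stable} if it is closed under bijections of the sets $S$, substitution of rooted trees, and multiplication by scalar graphs.
\end{definition}

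We will combine these operations as follows. Let $S\subseteq T$, let $Y=T\setminus S$, and let $h\colon Y\to T$ be any map. For $s\in S$, let $Y_s$ be the set of $y\in Y$ such that the path $y,h(y),h^2(y),\dots$ reaches $S$ at $s$. Then $h$ makes $Y_s\cup\{s\}$ a rooted tree $w_s$ with root $s$, and it restricts to a scalar graph on the remaining set $Y_\infty\subseteq Y$. Let $\Theta_h$ be the operation that substitutes $w_s$ for each $s$ and multiplies by this scalar graph. It maps $\cA[S]$ to $\cA[T]$ and $\cN[S]$ to $\cN[T]$, and it preserves stable collections. For an aromatic tree $g$ on $S$,
\begin{equation}\label{eqn:theta}
\Theta_h(g)=\sum_{\tilde g}\tilde g,
\end{equation}
where $\tilde g$ runs over the aromatic trees on $T$ that agree with $h$ on $Y$, have the same root as $g$, and satisfy $\tilde g(s)\in Y_{g(s)}\cup\{g(s)\}$ for every other $s\in S$. We write $g\cup h$ for the term that agrees with $g$ on $S$. In every term, the path starting at $s\in S$ meets the same vertices of $S$ as it does in $g$, in the same order, possibly with detours through $Y$.

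\subsection{Traces}
A {\bf marked tree} is a rooted tree with a distinguished vertex. It represents an $n\times n$ matrix: apply one more derivative at the marked vertex and leave its index free. The product $AA'$ of marked trees joins the root of $A'$ to the marked vertex of $A$ and keeps the mark of $A'$. The scalar graph $\tr(A)$ joins the root of $A$ to its own marked vertex. These constructions represent the matrix product and trace.

For a rooted tree $w$, let $w^\bullet$ be $w$ marked at its root, and let $w'$ be the sum of all markings of $w$. Then $w'$ represents the Jacobian matrix of $[w]$.

\begin{lemma}\label{lem:basis}
\begin{enumerate}[\rm (a)]
\item Every marked tree is a linear combination of products $w_1'\cdots w_p'$.
\item The products $\tr(w_{11}'\cdots w_{1p_1}')\cdots\tr(w_{k1}'\cdots w_{kp_k}')\,w_0$, taken up to rotating each trace and reordering the traces, form a basis of $\cA[S]$. Here the $w$'s are rooted trees whose vertex sets partition $S$. Without the factor $w_0$, they form a basis of the span of the scalar graphs.
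\end{enumerate}
\end{lemma}

\begin{proof}
Cutting the path from the mark to the root writes a marked tree uniquely as $w_1^\bullet\cdots w_p^\bullet$. The product $w_1'\cdots w_p'$ equals this tree plus marked trees in which that path is longer. This proves (a). Similarly, cutting the cycles writes a graph uniquely as a product as in (b) with $w^\bullet$ in place of $w'$. Replacing each $w^\bullet$ by $w'$ adds graphs with more cyclic vertices, so the change of basis is unitriangular.
\end{proof}

The next statement is a consequence of the Cayley--Hamilton theorem and of Razmyslov's bound $n^2$ in the Nagata--Higman theorem.

\begin{theorem}[\cite{razmyslov,procesi}]\label{thm:RP}
Let $A_1,\dots,A_p$ be generic $n\times n$ matrices. If $p\ge n^2$, then $A_1\cdots A_p$ is a linear combination of multilinear products $\tr(M_1)\cdots\tr(M_k)\,M_0$ with $k\ge1$, where the $M_i$ are monomials and only $M_0$ may be empty. Consequently, if $p>n^2$, then $\tr(A_1\cdots A_p)$ is a linear combination of multilinear products of at least two traces of nonempty monomials.
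\end{theorem}

\begin{corollary}\label{cor:terms}
$\cN[S]$ is the space of multilinear operators that can be built from \eqref{eqn:ops}.
\end{corollary}

\begin{proof}
The operations \eqref{eqn:ops} are equivariant. Conversely, rooted trees, with the substitution defined above, form the operad of left-symmetric algebras \cite{CL}, so their elementary differentials can be built from $\tri$. Now use Lemma~\ref{lem:basis}(b), and remove the traces of length $>n^2$ by Theorem~\ref{thm:RP}.
\end{proof}

\section{Depth and initial terms}\label{sec:depth}

In this section all finite sets are totally ordered.

\subsection{The depth filtration}
The {\bf depth function} of an aromatic tree $g$ on $S$ is the function $d_g\colon S\to\bN$ whose value at $s$ is the least $j$ such that $g^j(s)$ is cyclic or equal to $*$. So the cyclic vertices are those of depth $0$, and the root has depth $1$.

For distinct functions $c,d\colon S\to\bN$, we write $c\prec d$ in either of the following cases:
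\begin{itemize}
\item $|c^{-1}(0)|>|d^{-1}(0)|$;
\item $|c^{-1}(0)|=|d^{-1}(0)|$, and for the least $j$ with $c^{-1}(j)\ne d^{-1}(j)$, the smallest element of the symmetric difference of these two sets belongs to $d^{-1}(j)$.
\end{itemize}
This is a total order. Let $F_{\prec d}$ and $F_{\preceq d}$ be the subspaces of $\cN[S]$ spanned by the $[g]$ with $d_g\prec d$ and with $d_g\preceq d$, respectively.

\begin{lemma}\label{lem:deep}
If $g$ has a vertex of depth $>n^2$, then $[g]\in F_{\prec d_g}$.
\end{lemma}

\begin{proof}
Put $p=n^2$. There is a path $v_0\to v_1\to\cdots\to v_p$ of non-cyclic vertices. Delete its edges and the edge leaving $v_p$, if there is one. The component of $v_0$ is then a rooted tree $w$. For $i\ge1$, the component of $v_i$ is a rooted tree, which we mark at $v_i$ to get a marked tree $A_i$. The operator $[g]$ is obtained by contracting the vector $A_p\cdots A_1[w]$, which is not differentiated further, with the rest of the graph.

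Rewrite $A_p\cdots A_1$ by Theorem~\ref{thm:RP}. Each resulting term is the elementary differential of an aromatic tree that has all the cycles of $g$ and at least one more. So it has more vertices of depth $0$ than $g$.
\end{proof}

Let $S\subseteq T$ and $h\colon Y\to T$ be as in \eqref{eqn:theta}. Extend a function $d\colon S\to\bN$ to $d^h\colon T\to\bN$ as follows. If $y\in Y_s$ is at distance $\ell\ge1$ from $s$, put $d^h(y)=d(s)+\ell$. If $y\in Y_\infty$, let $d^h(y)$ be its distance from the cycles of $h$. Then $g\cup h$ has depth function $(d_g)^h$.

\begin{lemma}\label{lem:order}
\begin{enumerate}[\rm (a)]
\item If $c\prec d$, then $c^h\prec d^h$.
\item If $d_g=d$, then $\Theta_h[g]-[g\cup h]\in F_{\prec d^h}$.
\item $\Theta_h(F_{\prec d})\subseteq F_{\prec d^h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The extension adds the same zeros to both functions, which settles the first case in the definition of $\prec$. In the second case, let $j$ be least with $c^{-1}(j)\ne d^{-1}(j)$. For $i\le j$ and $y\in Y_s$ at distance $\ell$ from $s$, the condition $d^h(y)=i$ says that $d(s)=i-\ell$. Since $i-\ell<j$, this is equivalent to $c^h(y)=i$. The two extensions also agree on $Y_\infty$. So $c^h$ and $d^h$ have the same fibers over each $i<j$, and their fibers over $j$ have the same symmetric difference as those of $c$ and $d$.

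(b) Let $\tilde g\ne g\cup h$ be a term of \eqref{eqn:theta}, and put $c=d_{\tilde g}$. Every cyclic vertex of $g\cup h$ is cyclic in $\tilde g$. If $\tilde g(s)\ne g(s)$ for some cyclic $s\in S$, then $\tilde g(s)$ is an additional cyclic vertex, and $c\prec d^h$.

Otherwise $\tilde g$ and $g\cup h$ have the same cycles. The paths in $\tilde g$ differ from those in $g\cup h$ only by detours through non-cyclic vertices. So $c\ge d^h$ at every vertex, with strict inequality at each $s$ with $\tilde g(s)\ne g(s)$. Let $j$ be the least value of $d^h$ at a vertex where the two functions differ. Then their fibers over each $i<j$ agree, and $c^{-1}(j)$ is a proper subset of $(d^h)^{-1}(j)$. Hence $c\prec d^h$.

(c) This follows from (a) and (b).
\end{proof}

\subsection{Initial terms}
Put $D=n^2$. Take copies $V_0,\dots,V_{D+1}$ of $V$, and set
\begin{gather*}
H=\GL(V_0)\times\cdots\times\GL(V_{D+1}),\qquad B=\Sym(V_1\oplus\cdots\oplus V_{D+1}),\qquad U=V_1,\\
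E_0=V_0^*\otimes V_0\otimes\Sym V_1,\qquad E_j=V_j^*\otimes\Sym V_{j+1}\quad(1\le j\le D).
\end{gather*}
Let $B$ act on $E_j$ through its quotient $\Sym V_{j+1}$, and put $E=E_0\oplus\cdots\oplus E_D$. We are now in the situation of \S\ref{sec:shuffle}, and
\[
\cE[S]=\bigoplus_{d\colon S\to\{0,\dots,D\}}\cE_d,\qquad \cE_d=\Big(\bigotimes_{s\in S}E_{d(s)}\Big)\otimes V_1.
\]

The first fundamental theorem, applied to each factor of $H$, shows that $\cE_d^H$ is spanned by complete contractions. Contracting the copies of $V_0$ amounts to choosing a permutation of $d^{-1}(0)$. For $j\ge1$, contracting the copies of $V_j$ amounts to sending each element of $d^{-1}(j)$ to an element of $d^{-1}(j-1)$, except that for $j=1$ exactly one element is paired with $U$. These are precisely the aromatic trees $g$ with $d_g=d$. We write $\langle g\rangle\in\cE_d^H$ for the contraction attached to $g$.

Identifying every $V_j$ with $V$, and using the multiplication $V\otimes\Sym V\to\Sym V$ in $E_0$, gives a linear map
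\[
\mu\colon\cE_d\to\cD[S]\otimes V\qquad\text{with}\qquad\mu\langle g\rangle=[g].
\]
For a stable collection $\cI\subseteq\cN$, define
\[
\init_d(\cI)=\{u\in\cE_d^H\mid\mu(u)\in\cI[S]+F_{\prec d}\},\qquad\init(\cI)[S]=\bigoplus_d\init_d(\cI).
\]

\begin{lemma}\label{lem:init}
If $\cI$ is stable, then $\init(\cI)$ is an invariant submodule.
\end{lemma}

\begin{proof}
Let $u\in\init_d(\cI)$, let $S\subseteq T$, and put $Y=T\setminus S$. The ring $B^{\otimes S}$ acts on $u$ through its quotient $\bigotimes_s\Sym V_{d(s)+1}$. So it suffices to show that $u\diamond b\in\init(\cI)[T]$ for
\[
b\in\Big(\bigotimes_{s\in S}\Sym V_{d(s)+1}\otimes\bigotimes_{y\in Y}E_{c(y)}\Big)^H,
\]
where $c\colon T\to\{0,\dots,D\}$ is any extension of $d$. As above, this space is spanned by complete contractions $\langle h\rangle$. They are indexed by the maps $h\colon Y\to T$ that permute $Y\cap c^{-1}(0)$ and satisfy $c(h(y))=c(y)-1$ for all other $y\in Y$. For such a map, $c=d^h$, and $\langle g\rangle\diamond\langle h\rangle=\langle g\cup h\rangle$ whenever $d_g=d$.

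Write $u=\sum_g a_g\langle g\rangle$. By Lemma~\ref{lem:order}(b),
\[
\mu(u\diamond\langle h\rangle)=\sum_g a_g[g\cup h]\equiv\Theta_h\mu(u)\pmod{F_{\prec c}}.
\]
Since $\mu(u)\in\cI[S]+F_{\prec d}$, stability and Lemma~\ref{lem:order}(c) give $\Theta_h\mu(u)\in\cI[T]+F_{\prec c}$. Hence $u\diamond\langle h\rangle\in\init_c(\cI)$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $\cI\subseteq\cJ$ are stable and $\init(\cI)=\init(\cJ)$, then $\cI=\cJ$.
\end{lemma}

\begin{proof}
Suppose that $\cI[S]\ne\cJ[S]$. There are finitely many depth functions on $S$. Let $d$ be the least one such that $F_{\preceq d}$ contains an element $f\in\cJ[S]\setminus\cI[S]$. Then $F_{\preceq d}\ne F_{\prec d}$, so all values of $d$ are at most $D$ by Lemma~\ref{lem:deep}.

Choose $u\in\cE_d^H$ with $f\equiv\mu(u)$ modulo $F_{\prec d}$. Then $u\in\init_d(\cJ)=\init_d(\cI)$, so $f-f_1\in F_{\prec d}$ for some $f_1\in\cI[S]$. But $f-f_1\in\cJ[S]\setminus\cI[S]$, contrary to the choice of $d$.
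\end{proof}

\begin{theorem}\label{thm:acc}
The stable collections in $\cN$ satisfy the ascending chain condition.
\end{theorem}

\begin{proof}
The initial terms of an ascending chain stabilize by Lemma~\ref{lem:init} and Proposition~\ref{prop:invariant}. So does the chain itself, by Lemma~\ref{lem:detect}.
\end{proof}

\section{Relations in a fixed dimension}\label{sec:relations}

We now study the stable collection $\cR=\ker(\cA\to\cN)$. Put $r=n+2$, and let $\cA^{\le r}[S]$ be the span of the aromatic trees in which every in-degree is at most $r$.

\begin{lemma}\label{lem:core}
$\cR$ is spanned by the elements obtained from $\cR\cap\cA^{\le r}$ by substituting rooted trees.
\end{lemma}

\begin{proof}
Fix $Z\subseteq T$ with $|Z|=n+1$. The {\bf core} of an aromatic tree $g$ on $T$ is the set consisting of the root, the cyclic vertices, and all vertices on the paths starting in $Z$. By Proposition~\ref{prop:fundamental}, it suffices to treat the elements $\Alt_Z(g)$. We use descending induction on the size of the core.

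Let $S$ be the core of $g$. Then $g_0=g|_S$ is an aromatic tree on $S$. A vertex of $g_0$ has at most one cyclic preimage. Each of its other preimages lies on a path starting in $Z$, and each such path supplies at most one of them. So $\Alt_Z(g_0)\in\cR\cap\cA^{\le r}$.

Let $h=g|_{T\setminus S}$. It has no cycles, so $\Theta_h$ is a substitution of rooted trees. Permuting the targets of the edges that leave $Z$ commutes with moving those targets into the substituted trees. So \eqref{eqn:theta} gives
\[
\Theta_h(\Alt_Z(g_0))=\sum_{\tilde g}\Alt_Z(\tilde g),
\]
where $\tilde g$ runs over the terms of $\Theta_h(g_0)$. One term is $g_0\cup h=g$. For any other term, the core contains $S$, and it also contains a vertex $\tilde g(s)\notin S$ with $s\in S$. The induction hypothesis applies to these terms.
\end{proof}

Operators of bounded order are covariants of a finite-dimensional representation. To state what we need about them, recall that a {\bf species} $M$ assigns to each finite set $S$ a vector space $M[S]$, functorially in bijections. Elements of $M[S]$ have degree $|S|$. The tensor product of species is given by $(M\otimes M')[S]=\bigoplus_{S=S_1\sqcup S_2}M[S_1]\otimes M'[S_2]$. Algebras, modules and symmetric algebras of species are defined with respect to this product.

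\begin{lemma}\label{lem:weyl}
Let $W$ and $W_0$ be finite-dimensional rational representations of $G$. Consider the algebra $R[S]=(W^{\otimes S})^G$ and its module $M[S]=(W^{\otimes S}\otimes W_0)^G$.
\begin{enumerate}[\rm (a)]
\item The algebra $R$ and the $R$-module $M$ are generated in bounded degree.
\item Let $Q$ and $Q_0$ be species that are finite-dimensional in each degree and zero in large degrees, with $Q[\emptyset]=0$. Suppose given a surjection of algebras $\Sym Q\to R$ and a surjection of $\Sym Q$-modules $\Sym Q\otimes Q_0\to M$. Then the kernel of the second map is generated in bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur--Weyl duality, we may replace species by the corresponding sums of Schur functors of a vector space $X$. Then $R$ becomes $\Sym(X\otimes W)^G$ and $M$ becomes $(\Sym(X\otimes W)\otimes W_0)^G$. By the Cauchy formula, only partitions with at most $\dim W$ rows occur in them. We use the following observation. If all partitions occurring in a functor have at most $\ell$ rows, and its value on $\bk^\ell$ is finite-dimensional, then it vanishes in large degrees, because each of its constituents is nonzero on $\bk^\ell$.

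For (a), apply the observation to $R_+/R_+^2$ and $M/R_+M$, using Hilbert's finiteness theorem for invariants and covariants.

For (b), let $K$ be the kernel. There is an exact sequence $\Tor_1^{\Sym Q}(M,\bk)\to K/QK\to Q_0$. By the Koszul complex, the first term is a subquotient of $Q\otimes M$, so its partitions have a bounded number of rows. For finite-dimensional $X$ it is finite-dimensional, since $M(X)$ is a finitely generated module over the polynomial ring $\Sym Q(X)$. So $K/QK$ vanishes in large degrees.
\end{proof}

A {\bf matrix relation} is a multilinear polynomial $f(A_1,\dots,A_p)$ in traces of nonempty monomials that vanishes on $n\times n$ matrices. Evaluating it on marked trees gives a linear combination of scalar graphs.

\begin{proposition}\label{prop:relations}
There is a constant $C_0=C_0(n)$ with the following property. Let $\cK\subseteq\cR$ be a stable collection such that
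\begin{enumerate}[\rm (i)]
\item $\cK[S]=\cR[S]$ whenever $|S|\le C_0$;
\item $f(w_1',\dots,w_p')\,w_0\in\cK$ for every matrix relation $f$ and all rooted trees $w_0,\dots,w_p$.
\end{enumerate}
Then $\cK=\cR$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:weyl} with $W=V^*\otimes\bigoplus_{j\le r}\Sym^jV$ and $W_0=V$. Then $R$ and $M$ are spanned by the elementary differentials of the scalar graphs and of the aromatic trees with in-degrees $\le r$. Choose $N\ge n^2$ such that both are generated in degrees $\le N$.

Call a graph {\bf small} if its in-degrees are at most $r$ and each component has at most $N$ vertices. Let $Q$ be spanned by the connected small scalar graphs, and $Q_0$ by the small rooted trees. Then $\Sym Q\otimes Q_0$ is the span of the small aromatic trees, and Lemma~\ref{lem:weyl}(b) applies. So the intersection of this span with $\cR$ is generated over $\Sym Q$ in degrees $\le N_1$, for some $N_1$. Put
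\[
C_0=\max\{N_1,\ (r+1)(N+1)+1\}.
\]
By (i) and stability, $\cK$ contains every element of $\cR$ that is a combination of small aromatic trees.

We claim that if $g\in\cA^{\le r}[S]$ is an aromatic tree with a component $\Gamma$ of size $>N$, then $g$ is congruent modulo $\cK$ to a combination of aromatic trees with the same in-degrees and with more components. Granting this, induction shows that $\cA^{\le r}$ is spanned modulo $\cK$ by small aromatic trees. Hence $\cR\cap\cA^{\le r}\subseteq\cK$, and Lemma~\ref{lem:core} finishes the proof.

To prove the claim, suppose first that $\Gamma$ has a cycle of length $p>n^2$. Then $\Gamma=\tr(A_1\cdots A_p)$ for marked trees $A_i$. Theorem~\ref{thm:RP} gives a matrix relation $f$ that expresses this trace through products of at least two traces. Substituting products of matrices into a matrix relation gives another one. So Lemma~\ref{lem:basis}(a), hypothesis (ii) and stability show that $\cK$ contains the product of $f(A_1,\dots,A_p)$ with the other components of $g$. In every term, each marked vertex receives exactly one new edge, so the in-degrees are those of $g$.

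Otherwise, $\Gamma$ contains the root or a cycle of length $\le n^2\le N$. Starting from the root or the cycle and adding one preimage at a time, choose a set $\Gamma_0\subseteq\Gamma$ of size $N+1$ with $g(\Gamma_0)\subseteq\Gamma_0\cup\{*\}$. Put $\Gamma_1=\Gamma_0\cup g^{-1}(\Gamma_0)$ and $g_1=g|_{\Gamma_1}$. Then $N<|\Gamma_1|<C_0$. The vertices of $\Gamma_1\setminus\Gamma_0$ have in-degree $0$ in $g_1$, and $\Gamma$ is obtained from $g_1$ by substituting rooted trees for them.

By the choice of $N$, the element $[g_1]$ is a combination of elementary differentials of disconnected graphs. By homogeneity, we may take these graphs to have the same in-degree as $g_1$ at every vertex. If $g_1$ is a rooted tree, this relation lies in $\cK$ by (i). If $g_1$ is a scalar graph, the same is true after we multiply the relation by a rooted tree with one vertex.

Now substitute the rooted trees for the vertices of $\Gamma_1\setminus\Gamma_0$. In the scalar case, also substitute the root component of $g$ for the added vertex. Finally, multiply by the remaining components of $g$. All substitutions are made at vertices of in-degree $0$, so each graph turns into a single graph with the in-degrees of $g$. The resulting element of $\cK$ proves the claim.
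\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By the first fundamental theorem and Theorem~\ref{thm:RP}, the multilinear invariants of $n\times n$ matrices are generated by the traces of length $\le n^2$. By Lemma~\ref{lem:weyl}(b), with $W=V^*\otimes V$ and $W_0=\bk$, the relations among these generators are generated in degrees $\le C_1$, for some $C_1$. Put
\[
C=\max\{C_0,\ C_1+1,\ 2n^2+1\}.
\]
Let $\cF$ be the free algebra of countable rank in the variety defined by the multilinear trace identities of $L_n$ of degree $\le C$. We must show that the evaluation map $\cF[S]\to\cN[S]$ is injective for all $S$. By construction, it is injective for $|S|\le C$.

The product $\tri$ on $\cF$ is left-symmetric. So every rooted tree defines an element of $\cF$, compatibly with substitution \cite{CL}. The linear operators $t_p(u_1,\dots,u_p;-)$ on $\cF$ commute with each other, since this is an identity of degree $\le2n^2+1$. They also satisfy the relations of degree $\le C_1$ among traces, and hence all such relations. Therefore each multilinear matrix invariant $f(A_1,\dots,A_p)$ defines an operator $\hat f(u_1,\dots,u_p)$ on $\cF$, and products of invariants give compositions of operators. Using the basis in Lemma~\ref{lem:basis}(b), define
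\[
\varphi\colon\cA[S]\to\cF[S],\qquad f(w_1',\dots,w_p')\,w_0\mapsto\hat f(w_1,\dots,w_p)\,w_0,
\]
where $f$ is a product of traces. The composition of $\varphi$ with evaluation is $g\mapsto[g]$, so $\cK=\ker\varphi$ is contained in $\cR$.

The map $\varphi$ commutes with substitution of rooted trees, which acts on a basis element through the trees $w_i$. By Lemma~\ref{lem:basis}(b), it turns multiplication by a scalar graph into a linear operator on $\cF$. So $\cK$ is stable. Hypothesis (i) of Proposition~\ref{prop:relations} holds because $C\ge C_0$, and hypothesis (ii) holds because $\hat f=0$ for a matrix relation $f$. Hence $\cK=\cR$. It remains to show that $\varphi$ is surjective.

Call an operator $t_p(u_1,\dots,u_p;-)$ {\bf basic} if the $u_i$ are $\tri$-monomials in the free generators. Let $\cF'$ be the span of the elements $\tau_1\cdots\tau_k w$, where the $\tau_i$ are basic and $w$ is a $\tri$-monomial. The multilinear part of $\cF'$ lies in the image of $\varphi$, so it suffices to show that $\cF'$ is a subalgebra. For $\tau=t_p(u_1,\dots,u_p;-)$, the following identities hold in $L_n$:
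\begin{align}
(\tau v)\tri w&=\tau(v\tri w),\label{eqn:one}\\
v\tri(\tau w)&=\tau(v\tri w)+(v\cdot\tau)\,w,\label{eqn:two}\\
t_k(\tau v_1,v_2,\dots,v_k;w)&=\tau\,t_k(v_1,\dots,v_k;w)+\bar v\tri(\tau w)-\tau(\bar v\tri w).\label{eqn:three}
\end{align}
In \eqref{eqn:two}, $v\cdot\tau$ is the derivative of $\tr(u_1'\cdots u_p')$ along $v$. By Lemma~\ref{lem:basis}(b) and Theorem~\ref{thm:RP}, we may write it as a combination of products of operators $t_j(\,\cdots;-)$ whose arguments are $\tri$-monomials in $u_1,\dots,u_p,v$. In \eqref{eqn:three},
\[
\bar v=v_2'\cdots v_k'v_1=(\cdots((v_1\tri v_k)\tri v_{k-1})\cdots)\tri v_2,
\]
and the identity follows from the formula $(av)'=av'+v\otimes da$ for a function $a$.

These identities, and the cyclic symmetry of $t_k$, have degree $\le2n^2+1$, so they hold in $\cF$. Using \eqref{eqn:one} and then \eqref{eqn:two}, we see that $\cF'$ is closed under $\tri$. It is also closed under basic operators. Closure under $t_k$ now follows from \eqref{eqn:three} and cyclic symmetry, by induction on the total number of basic operators in the first $k$ arguments. So $\cF'=\cF$.

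Finally, there are finitely many operations, each with at least two arguments. So the multilinear identities of degree $\le C$ are spanned by finitely many, up to renaming variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
Consider a subvariety of the variety generated by $L_n$. By Corollary~\ref{cor:terms}, its multilinear identities, taken modulo those of $L_n$, form subspaces $\cI[S]\subseteq\cN[S]$, and these determine the subvariety. Again by Corollary~\ref{cor:terms}, every rooted tree can be built from \eqref{eqn:ops}, and so can the product of a scalar graph with a variable. Hence $\cI$ is stable.

By Theorem~\ref{thm:acc}, the subvarieties satisfy the descending chain condition. So each is defined by the trace identities of $L_n$ together with finitely many others. Now apply Theorem~\ref{thm:basis}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangular}]
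Let $A_1$ belong to the variety generated by $(A,\tri)$, and let all $t_p$ act on $A_1$ by zero. Then $A_1$ satisfies the trace identities of $L_n$, because $A$ does. By Theorem~\ref{thm:specht}, its identities in the operations \eqref{eqn:ops} have a finite basis. Delete from this basis every term that involves some $t_p$. What remains is a finite set of identities of $(A_1,\tri)$. Any algebra satisfying them satisfies the original basis once we put $t_p=0$, and so it satisfies all identities of $(A_1,\tri)$.
\end{proof}

\section{Generalization to several products}\label{sec:colors}

Fix $q\ge1$, and replace $L_n$ by the space of polynomial maps $V^{\oplus q}\to V$. For $a\in[q]$ and $i\in[n]$, let $\partial_{a,i}$ be the $i$th partial derivative on the $a$th summand. There are $q$ products
\[
u\tri_a v=\sum_i u^i\,\partial_{a,i}v.
\]
A {\bf colored} scalar graph or aromatic tree is one in which each edge carries a color $a\in[q]$. Its elementary differential is defined as before, with an edge $t\to s$ of color $a$ contributing $\partial_{a,i(t)}$. Let $\cN_q[S]$ be the span of the elementary differentials of the colored aromatic trees on $S$. Stable collections are defined using colored rooted trees and colored scalar graphs.

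\begin{theorem}\label{thm:colors}
For all $n$ and $q$, the stable collections in $\cN_q$ satisfy the ascending chain condition.
\end{theorem}

\begin{proof}
We check each step of \S\ref{sec:depth}. Formula \eqref{eqn:theta} holds for colored $g$ and $h$, with each edge keeping its color when its target is moved. Depth functions ignore colors, so Lemma~\ref{lem:order} is unchanged.

In Lemma~\ref{lem:deep}, let $a_i$ be the color of the edge $v_{i-1}\to v_i$. Define $A_i$ by applying $\partial_{a_i,j}$ at $v_i$ and leaving $j\in[n]$ free. This is again an $n\times n$ matrix, so Theorem~\ref{thm:RP} applies, and each resulting term is a colored aromatic tree with an additional cycle.

For the initial terms, keep $H$ and $U$, and take
\[
B=\Sym\Big(\bigoplus_{j=1}^{D+1}V_j^{\oplus q}\Big),\qquad E_0=V_0^*\otimes V_0^{\oplus q}\otimes\Sym(V_1^{\oplus q}),\qquad E_j=V_j^*\otimes\Sym(V_{j+1}^{\oplus q}).
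\]
A complete contraction now also chooses one of the $q$ summands for each edge. So the invariants $\langle g\rangle$ and $\langle h\rangle$ are indexed by the colored versions of the same maps, and the formulas $\mu\langle g\rangle=[g]$ and $\langle g\rangle\diamond\langle h\rangle=\langle g\cup h\rangle$ still hold. The proofs of Lemmas~\ref{lem:init} and~\ref{lem:detect} use nothing else, and Proposition~\ref{prop:invariant} completes the argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:novikov}]
By \cite[Theorem 3.3]{BD}, the free multi-Novikov algebra is isomorphic to the subalgebra generated by the variables, under the products $x\tri_a y=x\,\partial_a y$, in the ring of differential polynomials with $q$ commuting derivations. We claim that its multilinear part is $\cN_q$ for $n=1$.

When $n=1$, the elementary differential of a colored aromatic tree on $S$ is the monomial $\prod_s\partial^{\alpha_s}x_s$, where $\alpha_s\in\bN^q$ counts the edges of each color entering $s$. Its total order is $|S|-1$, as is that of every multilinear polynomial in the products $\tri_a$. Any list of in-degrees with sum $|S|-1$ is realized by a rooted tree, so every multilinear monomial of this order is $[w]$ for a colored rooted tree $w$.

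Each such $[w]$ is a polynomial in the products $\tri_a$. To see this, remove from $w$ an edge of color $a$ that enters the root, leaving a branch $w_1$ and a tree $w_2$ containing the root. Then $[w_1]\tri_a[w_2]$ is $[w]$ plus elementary differentials of rooted trees whose root has smaller in-degree. Induction on the number of vertices, and then on the in-degree of the root, proves the claim.

In particular, every colored rooted tree, and the product of every colored scalar graph with a variable, is a multi-Novikov polynomial. So the multilinear identities of a variety of multi-Novikov algebras form a stable collection in $\cN_q$. By Theorem~\ref{thm:colors}, the variety is defined by the finitely many multi-Novikov axioms together with finitely many further identities.
\end{proof}

\end{document}
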